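\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Bii{\mathrm{B_{ii}}}
\def\Bvi{\mathrm{B_{vi}}}
\def\Hii{\mathrm{H_{ii}}}
\def\Hiii{\mathrm{H_{iii}}}

\begin{document}

\title{Fundamental elements in the monoids of\\ Sekiguchi's free divisors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
\noindent
Saito and Ishibe attached a monoid to each of Sekiguchi's 17 free divisors in $\C^3$ and listed fundamental elements in all of them.
{\it We give a short proof for the whole list} (Theorem~B). It uses no cancellation and only a few of the defining relations.
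For the types $\Bvi$ and $\Hiii$, the listed elements turn out to be monomials in two commuting elements.
We also give short proofs that four of the monoids admit no divisibility theory (Theorem~A) and that the monoid of type $\Bii$ is cancellative (Theorem~C).
\end{abstract}

\section{Introduction}

A {\it logarithmic free divisor} is a hypersurface whose logarithmic vector fields form a free module (\cite{S}). The model case is the discriminant of a finite reflection group. Its complement has an Artin group as fundamental group, and much of the theory of that group rests on one element $\Delta$ of the positive monoid, the {\it fundamental element} (\cite{G}, \cite{BS}).

Sekiguchi \cite{Se} found 17 free divisors in $\C^3$ having the weights of the discriminants of types $\mathrm{A_3}$, $\mathrm{B_3}$ and $\mathrm{H_3}$. For each type $X$ in his list, Saito and Ishibe \cite{SI} presented the fundamental group $G_X$ of the complement by positive homogeneous relations on three generators $a,b,c$. The same relations define a monoid $M_X$, whose image in $G_X$ is written $G_X^+$. Thirteen of these monoids are Artin or free abelian. The other four, of types $\Bii,\Bvi,\Hii,\Hiii$, will be called {\it exceptional}.

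The main theorem of \cite{SI}, Theorem~3 there, lists fundamental elements of every $M_X$.\footnote{All references to \cite{SI} are to the arXiv version.} For three of the exceptional monoids cancellativity is left open in \cite{SI}, so a computation in the group does not suffice. The proof there treats the listed words one at a time, and for each word the generators one at a time, in well over a hundred rewriting steps. Later, Ishibe studied the type $\Bii$ in detail. He found a normal form and the infinite family $(bc^k)^3$ of fundamental elements (\cite{I1}; see also \cite{I2}). We know of no other treatment of the theorem for $\Bvi$, $\Hii$ and $\Hiii$.

Let us describe our proof (\S4, Theorem~B). Put $e:=ca$. Suppose that $m$ and $n$ commute with $e$, and that $am=mc$ and $an=nc$. Then
\[
emn\ =\ mc\cdot an\ =\ a\cdot mn\cdot c,
\]
and this one line gives the factorizations required of $emn$ for both $a$ and $c$. In type $\Bvi$ the generator $b$ commutes with $e$, and each of $b^2,\ be,\ e^2$ may serve as $m$ or $n$. {\it The seven words listed in \cite{SI} for this type are just}
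\[
b^5,\quad b^4e,\quad b^3e^2,\quad b^2e^3,\quad be^4,\quad e^5,\quad b^5e^5 .
\]
The same argument covers the type $\Hiii$ and one of the two elements of type $\Hii$. The other element of type $\Hii$ is a cube $t^3$, and is handled by reading it as $t\cdot t^2$ and as $t^2\cdot t$. In type $\Bii$ the elements are products of three commuting factors.

The two companion results on these monoids, Theorems~2 and~4 of \cite{SI}, also have short proofs, which are independent of \S4. In \S3 we show that the exceptional $G_X^+$ admit no divisibility theory. We keep the outline of \cite{SI}, but one table of permutations (\S6) replaces the matrix representations and the case distinctions. In \S5 we embed $M_{\Bii}$ in the group $\Z^3\rtimes\Z$. This replaces the double induction on elementary transformations by which cancellativity is proved in \cite{SI}.

From \cite{SI} we take only the presentations, which define the objects. For the thirteen classical types we use two standard facts on Coxeter groups, recalled in \S4.

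\section{Positive Homogeneous Presentation}

The monoid $M_X$ is generated by $a,b,c$, subject to the relations in \cite[Theorem~1]{SI}. For the thirteen classical types these are as follows. In each case $M_X$ is the Artin monoid of the Coxeter type in the last column.
\[
\begin{array}{lll}
\mathrm{A_i}: & ab=ba,\ \ bcb=cbc,\ \ aca=cac & \mathrm{A_3}\\
\mathrm{B_i}: & abab=baba,\ \ bc=cb,\ \ aca=cac & \mathrm{B_3}\\
\mathrm{H_i}: & ababa=babab,\ \ bc=cb,\ \ aca=cac\quad & \mathrm{H_3}\\
\mathrm{A_{ii}}: & aba=bab,\ \ b=c & \mathrm{A_2}\\
\mathrm{B_{iv}}: & ab=ba,\ \ bcb=cbc,\ \ ac=ca & \mathrm{A_1\times A_2}\\
\mathrm{B_{iii}}: & a=b,\ \ ac=ca & \mathrm{A_1\times A_1}\\
\mathrm{B_v,B_{vii},H_{iv},\dots,H_{viii}}: & a=b=c & \mathrm{A_1}
\end{array}
\]
The monoid $M_{\Bii}$ is defined by
\begin{equation}\label{Bii}
cbb=bba,\qquad bc=ab,\qquad ac=ca .
\end{equation}
The other three presentations are long; that of $M_{\Hii}$ has more than seventy relations. We recall only the relations that we use. The presentations of $M_{\Bvi}$ and $M_{\Hii}$ both contain
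\begin{equation}\label{core}
aca=bac,\qquad acb=cac .
\end{equation}
In addition, that of $M_{\Bvi}$ contains
\begin{equation}\label{Bvi}
aba=bab,\qquad cab=bca,\qquad abb=bbc,\qquad a^5=b^5=c^5,
\end{equation}
and that of $M_{\Hii}$ contains
\begin{equation}\label{Hii}
abab=baba,\qquad bcbc=cbcb .
\end{equation}
The presentation of $M_{\Hiii}$ contains \eqref{core} and \eqref{Bvi} with $a$ and $b$ exchanged.

\medskip
\noindent{\bf Notation.} For a word $U$, let $\theta(U)$ be $U$ read backwards, with $a$ and $c$ exchanged. Each of the systems \eqref{Bii}, \eqref{core} and \eqref{Hii} is invariant under $\theta$. For the type $\Bii$ this symmetry is used in \cite[\S7]{SI}.

\section{Non-division property of the monoid $G_X^+$}

An element $U\in G_X^+$ {\it divides} $V$ from the left if $V\in UG_X^+$. The monoid {\it admits the left divisibility theory} if any two elements have a least common multiple for this relation. The right divisibility theory is defined symmetrically.

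\begin{thmA}
For $X\in\{\Bii,\Bvi,\Hii,\Hiii\}$, both the left and the right divisibility theory fail in $G_X^+$.
\end{thmA}

We first put the groups in a convenient form, by computations like those of \cite[\S4]{SI}. Their Zariski--van Kampen presentations (\cite[Table~1]{SI}) are the following, where $a$ and $b$ have been exchanged in the last line.
\[
\begin{array}{llll}
G_{\Bii}: & (ab)^3=(ba)^3, & bc=ab, & ac=ca;\\
G_{\Bvi}: & aba=bab, & aca=bac, & acaca=cacac;\\
G_{\Hii}: & abab=baba, & aca=bac, & acaca=cacac;\\
G_{\Hiii}: & aba=bab, & acab=cabc, & cab=bca.
\end{array}
\]

1. If $bc=ab$ and $ac=ca$, then $(ab)^3=bc\cdot ab\cdot bc=ba\cdot cbb\cdot c$ and $(ba)^3=bab\cdot bc\cdot a=ba\cdot bba\cdot c$. So $G_{\Bii}$ is presented by \eqref{Bii}.

2. If $aca=bac$, then $acaca=acb\cdot ac$. So $G_{\Bvi}$ and $G_{\Hii}$ are presented by \eqref{core} together with the braid relation between $a$ and $b$ of length 3, resp.\ 4. By \eqref{core}, conjugation by $ac$ sends $a$ to $b$ and $b$ to $c$. Hence $b$ and $c$ satisfy the same braid relation.

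3. The second and fourth presentations are equivalent. Indeed, the second gives
\[
a\cdot cab\cdot c=ba\cdot cbc=bab\cdot cb=ab\cdot acb=a\cdot bca\cdot c,
\]
whence $cab=bca$ and $acab=bacb=bcac=cabc$. Conversely, the fourth gives
\[
acb\cdot ab=acab\cdot a=ca\cdot bca=cac\cdot ab,
\]
whence $acb=cac$ and $aca\cdot b=cabc=bcac=bac\cdot b$.

\medskip
Thus the type $\Hiii$ may be omitted. In the other three types, $\theta$ induces an anti-automorphism of $G_X$ preserving $G_X^+$, so we need only consider division from the left. The next fact is proved in \S6.

\begin{fact}\label{sep}
In $G_{\Bii}$, $G_{\Bvi}$ and $G_{\Hii}$ the elements $a,b,c$ are distinct. In $G_{\Bii}$ we have $bu\ne cv$ for all $u,v\in\{a,b,c\}$. In $G_{\Bvi}$ and in $G_{\Hii}$ the nine positive words of length $2$ are distinct.
\end{fact}

\begin{proof}[Proof of Theorem A]
Since the relations are homogeneous, length is well defined on $G_X^+$. For $\Bii$, consider the pair $b,c$ and its common multiple $L:=bba=cbb$. For $\Bvi$ and $\Hii$, consider the pair $b,a$ and $L:=bac=aca$. By Fact~\ref{sep} the pair has no common multiple of length $\le2$. Suppose it has a least common multiple. This must be $L$, so $L$ divides every common multiple.

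$\Bvi$: $L$ divides $bab=aba$. Hence $b=c$.

$\Hii$: $L$ divides $baba=abab$. Hence $ba=cd$ for some letter $d$.

$\Bii$: $L$ divides $bcba=abba=acbb=cabb$. Hence $cba=bad$ for some letter $d$. This is a common multiple of length 3, so $cba=cbb$ and $a=b$.

Each conclusion contradicts Fact~\ref{sep}.
\end{proof}

\section{Fundamental elements of the monoid $M_X$}

\begin{definition}[\cite{SI}]
An element $\Delta\in M_X$ is {\it fundamental}, with permutation $\sigma$ of the generators, if for every generator $x$ there is $\Delta_x\in M_X$ such that
\[
\Delta\ =\ x\cdot\Delta_x\ =\ \Delta_x\cdot\sigma(x).
\]
Here generators that are equated by a defining relation count as one.
\end{definition}

We say that $\Delta$ is {\it fundamental at $x$} if $\Delta=xW=Wx$ for some $W$ in the monoid. Thus $\Delta$ is fundamental with $\sigma=\mathrm{id}$ exactly when it is fundamental at $a$, $b$ and $c$.

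\begin{fact}\label{key}
The following hold in any monoid.

{\rm i)} If $\Delta=(xU)^r=(Ux)^r$ with $r\ge1$, then $\Delta$ is fundamental at $x$.

{\rm ii)} A product of two elements fundamental at $x$ is fundamental at $x$.

{\rm iii)} Let $m,n$ commute with $e:=ca$ and satisfy $am=mc$, $an=nc$. Then $emn=amnc$, and this element is fundamental at $a$ and at $c$.
\end{fact}

\begin{proof}
i) Take $W=U(xU)^{r-1}$.

ii) If $W$ and $W'$ commute with $x$, then so does $WxW'$.

iii) We have $ca\cdot mn=mn\cdot ca=mc\cdot an=am\cdot nc$. Take $W=mnc$ for $a$, and $W=amn$ for $c$.
\end{proof}

We now prove the main theorem.

\begin{thmB}
The equalities in the following table hold in $M_X$, and all the listed elements are fundamental. The permutation $\sigma$ is the identity unless it is indicated.
\[
\begin{array}{ll}
\mathrm{A_i}: & (cba)^2,\quad \sigma=(a\ b)\\
\mathrm{A_{ii}}: & aba,\quad \sigma=(a\ b)\\
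\mathrm{B_i}: & (cba)^3\\
\mathrm{B_{iii}}: & ac\\
\mathrm{B_{iv}}: & abcb,\quad \sigma=(b\ c)\\
\mathrm{H_i}: & (cba)^5\\
\multicolumn{2}{l}{\mathrm{B_v,B_{vii},H_{iv},\dots,H_{viii}}:\quad a}\\[5pt]
\Bii: & (ab)^3,\quad (bcc)^3=(cba)^3\\[2pt]
\Hii: & (acaca)^2=(ac)^5,\quad (babac)^3=(cba)^5\\[2pt]
\Bvi: & a^5=b^5=c^5,\quad (aba)^2,\quad bccabcb,\quad (bbac)^2,\\
      & (acaca)^2,\quad (cba)^3,\quad (cab)^5\\[2pt]
\Hiii: & a^5=b^5=c^5,\quad (aba)^2,\quad accbaca,\quad (bcba)^2,\\
      & (bcbcb)^2=(bc)^5,\quad (abc)^3,\quad (cba)^5
\end{array}
\]
For the exceptional types, the same is true in every monoid generated by $a,b,c$ in which the relations recalled in \S2 hold.
\end{thmB}

\begin{proof}
Throughout, $e:=ca$.

\medskip
\noindent{\bf 1. The element $e^5$ in the types $\Bvi$ and $\Hii$.}
Put $p:=ac$. The relations \eqref{core} read $pa=bp$ and $pb=cp$. Hence
\[
ae^2=p^2a=pbp=cp^2=e^2c,\qquad bp^2b=pa\cdot cp=p^3 .
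\]
By the first identity and Fact~\ref{key}~iii), the element $e^5=ae^2\cdot e^2c=(acaca)^2=p^5$ is fundamental at $a$ and $c$. By the second, $(bp^2)^2=p^5=(p^2b)^2$, so it is also fundamental at $b$.

\medskip
\noindent{\bf 2. Types $\Bvi$ and $\Hiii$.}
Exchanging $a$ and $b$ in type $\Hiii$, we may assume \eqref{core} and \eqref{Bvi} in both cases. The relation $cab=bca$ says that $b$ commutes with $e$. Put $f:=be=eb$. By \eqref{core},
\begin{equation}\label{f}
af\ =\ acab\ =\ bacb\ =\ bcac\ =\ fc .
\end{equation}
Since also $ab^2=b^2c$ and $ae^2=e^2c$, Fact~\ref{key}~iii) applies to all $m,n\in\{b^2,be,e^2\}$. Hence
\[
b^4e,\quad b^3e^2,\quad b^2e^3,\quad be^4
\]
are fundamental at $a$ and $c$. They are fundamental at $b$ because $b$ commutes with $e$. The element $a^5=b^5=c^5$ is plainly fundamental, and so is $e^5$ by Step~1. By Fact~\ref{key}~ii), so is $(cab)^5=b^5e^5$. The remaining words in the two lists are identified with the four monomials above by \eqref{core}, \eqref{Bvi} and \eqref{f}:
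\[
\begin{array}{rclclcl}
(aba)^2=(bab)^2&=&b\cdot abb\cdot ab&=&b\cdot bbc\cdot ab&=&b^4e,\\
bccabcb&=&bc\cdot fc\cdot b&=&bc\cdot af\cdot b&=&b^3e^2,\\
(bbac)^2&=&b\cdot bacb\cdot bac&=&b\cdot fc\cdot aca&=&b^2e^3,\\
(acab)^2&=&af\cdot af&=&fc\cdot af&=&b^2e^3,\\
(cba)^3&=&c\cdot bac\cdot bacb\cdot a&=&c\cdot aca\cdot fc\cdot a&=&be^4,\\
(bac)^3&=&bacb\cdot ac\cdot bac&=&fc\cdot ac\cdot aca&=&be^4.
\end{array}
\]

\medskip
\noindent{\bf 3. Type $\Hii$.}
The first element was treated in Step~1. For the second, it suffices to work in the monoid defined by \eqref{core} and \eqref{Hii} alone, of which $\theta$ is an anti-automorphism. Put $E:=bac=aca$ and $t:=E\cdot ba$. Since $acba=caca=cE$, we have
\[
t^2\ =\ aca\cdot ba\cdot bac\cdot ba\ =\ acba\cdot ba\cdot acba\ =\ cE\cdot ba\cdot cE\ =\ cE^3 ,
\]
where the second equality is one use of $abab=baba$. Therefore
\begin{gather*}
(cba)^5\ =\ cE^4\cdot ba\ =\ t^2\cdot t\ =\ t\cdot t^2\ =\ E\cdot ba\cdot cE^3\ =\ E^5,\\
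(babac)^3\ =\ ba\cdot t^2\cdot E\ =\ ba\cdot cE^4\ =\ E^5 .
\end{gather*}
Applying $\theta$ to $(cba)^5=(bac)^5$ gives $(cba)^5=(acb)^5$. So the three cyclic rotations of $cba$ have the same fifth power, which is fundamental by Fact~\ref{key}~i).

\medskip
\noindent{\bf 4. Type $\Bii$.}
Let $k\ge1$. From $ab=bc$ we get $a^kb=bc^k$. The element $W_k:=ba^kbb=bbc^kb$ commutes with $a$ and $c$, since
\[
aW_k=ba^k\cdot cbb=W_ka,\qquad cW_k=bbc^k\cdot ab=W_kc .
\]
As $a$ and $c$ commute, $\Delta_k:=a^kc^kW_k$ is fundamental at $a$ and $c$. Moreover $W_kc^k=ba^kba^kb$. Multiplying this by $a^k$ on either side gives $\Delta_k=(a^kb)^3=(ba^k)^3$, so $\Delta_k$ is fundamental at $b$. Finally, $\Delta_1=(ab)^3$, $\Delta_2=(bcc)^3$, and
\[
(cba)^3=c\cdot bc\cdot a\cdot bc\cdot ab\cdot a=c\cdot ab\cdot a\cdot ab\cdot bc\cdot a=ca\cdot W_2\cdot ca=\Delta_2 .
\]

\medskip
\noindent{\bf 5. The classical types.}
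These cases are well known (\cite{BS}); we recall the reason. Let $w_0$ be the longest element of a finite Coxeter group. We use two standard facts.

(a) Two reduced words for the same element of the Coxeter group are equal in the Artin monoid (\cite{M}; \cite[IV, \S1.5]{Bo}).

(b) Let the group be irreducible with even Coxeter number $h$, and divide its generators into two sets, each consisting of mutually commuting elements. If $C$ is the product of the first set followed by the second, then $C^{h/2}$ is a reduced word for $w_0$ (\cite[V, \S6.2 and \S6, Exercise~2]{Bo}).

By (b) with $h=4,6,10$, the words listed for $\mathrm{A_i},\mathrm{B_i},\mathrm{H_i}$ are reduced words for $w_0$. For the other ten types this is clear. Conjugation by $w_0$ permutes the generators. It is the diagram flip on a factor $\mathrm{A_2}$ or $\mathrm{A_3}$, and is trivial on $\mathrm{A_1}$, $\mathrm{B_3}$ and $\mathrm{H_3}$. So it is the stated $\sigma$. Let $\Delta_x$ be a reduced word for $xw_0$. Then $x\Delta_x$ and $\Delta_x\sigma(x)$ are both reduced words for $w_0$, and (a) finishes the proof.
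\end{proof}

\begin{remark}
For the type $\mathrm{A_i}$, the permutation is printed in \cite{SI} as $(a\ c)$. This is a misprint. The image in the Coxeter group shows that $\sigma$ must be conjugation by $w_0$, which fixes the middle vertex $c$ of the diagram.
\end{remark}

\section{Cancellation condition on $M_{\Bii}$}

Let $\Gamma=\Z^3\rtimes\Z$ be the group generated by commuting elements $x_i$ $(i\in\Z/3\Z)$ and an element $s$, with $sx_i=x_{i+1}s$. The assignment
\[
a\mapsto x_0,\qquad b\mapsto s,\qquad c\mapsto x_2
\]
respects \eqref{Bii}, and so defines a homomorphism $\rho:M_{\Bii}\to\Gamma$.

\begin{thmC}
The homomorphism $\rho$ is injective. In particular, $M_{\Bii}$ is cancellative.
\end{thmC}

The words in the proof are a variant of Ishibe's normal form (\cite{I1}). Here they are used to obtain cancellativity directly.

\begin{proof}
Let $N\subset M_{\Bii}$ be the set of elements represented by the words
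\[
c^ia^j\quad\text{and}\quad c^ia^jba^kb^n\qquad(i,j,k,n\ge0).
\]
It contains $1$ and is stable under left multiplication by $a$ and $c$. From $ba^jb=bbc^j$ and \eqref{Bii} we get $ba^jb\cdot a=c\cdot ba^jb$. Hence
\[
b\cdot c^ia^j=a^iba^j,\qquad
b\cdot c^ia^jba^kb^n=a^i\cdot ba^jb\cdot a^kb^n=c^ka^iba^jb^{n+1}.
\]
So $N$ is also stable under left multiplication by $b$, and $N=M_{\Bii}$. The images of the above words are $x_2^ix_0^j$ and $x_2^ix_0^jx_1^ks^{n+1}$, and these are pairwise distinct.
\end{proof}

\section{Permutation representation of the group $G_X$}

It remains to prove Fact~\ref{sep}. We compose permutations from right to left, and assign
\[
\begin{array}{llll}
\Bii: & a=(1\,2)(3\,4), & b=(1\,2\,3), & c=(1\,3)(2\,4);\\
\Bvi: & a=(1\,5\,2\,4\,3), & b=(2\,1\,3\,5\,4), & c=(3\,2\,4\,1\,5);\\
\Hii: & a=(1\,2\,3), & b=(2\,3\,4), & c=(3\,4\,5).
\end{array}
\]
The products of two generators are as follows, each written as the list of the images of $1,2,\dots$.
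{\small
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{l|ccccccccc}
 & aa&ab&ac&ba&bb&bc&ca&cb&cc\\ \hline
\Bii&1234&1423&4321&3241&3124&1423&4321&4132&1234\\
\Bvi&23514&15243&23451&42351&53412&42135&31524&25341&31452\\
\Hii&31245&21435&23451&34125&14235&13254&24153&14523&12534
\end{array}
\]
}

For $\Bii$ we have $ab=bc$, $ac=ca$ and $cbb=bba=(2\,3\,4)$, which is \eqref{Bii}. In the other two types $ac=(1\,2\,3\,4\,5)$. Adding $1$ modulo $5$ to the entries of the cycles turns $a$ into $b$ and $b$ into $c$, which is \eqref{core}. For $\Bvi$ we have $aba=bab=(1\,3)(2\,4)$. For $\Hii$ both $ab$ and $ba$ are involutions, so $abab=baba$. Thus the assignments define representations of the three groups, and Fact~\ref{sep} is read off from them and from the table. \qed

\end{document}
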